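# Finite-sample risk of the double shrinkage prior for a normal mean matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda, Komaki and Strawderman showed that multiplying the singular value shrinkage prior for an $n\times p$ normal mean matrix by $\|M\|_{\rm F}^{-\gamma}$ improves the generalized Bayes estimator asymptotically, the best exponent being $\gamma_*=p^2+p-2$. We study the same prior at a fixed sample size. If $0<\gamma\le\gamma_*$ and $n\le 3p/2+1$, the improvement holds at every mean matrix and every sample size. A restriction of this order is necessary: at $\gamma_*$, domination fails when $n\ge Cp$ for an absolute constant $C$. In all dimensions, the estimator is minimax for $\gamma\le\gamma_*$, and it is admissible if and only if $\gamma\ge\gamma_*$, which answers a question of those authors. The results on domination and minimaxity carry over to Bayesian predictive densities.

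## 1 Introduction

Let $Y\in\mathbb R^{n\times p}$ be the average of $N$ independent observations from ${\rm N}_{n,p}(M,I_n,I_p)$, so that its entries are independent with $Y_{ij}\sim{\rm N}(M_{ij},1/N)$. The problem is to estimate $M$ under the loss $\|\hat M-M\|_{\rm F}^2$. Throughout, $p\ge2$ and $k=n-p-1\ge1$.

Efron and Morris (1972) improved on the minimax estimator $Y$ by shrinking its singular values, and Efron and Morris (1976) obtained a further improvement by adding scalar shrinkage. Matsuda and Komaki (2015) gave a Bayesian version of the first step, the superharmonic prior $\pi_0(M)=\det(M^\top M)^{-k/2}$. For the second step, Matsuda, Komaki and Strawderman (2023), hereafter MKS, considered
$$
\pi_\gamma(M)=\det(M^\top M)^{-k/2}\,\|M\|_{\rm F}^{-\gamma},\qquad 0\le\gamma<p^2+p .
$$
Write $\hat M_\gamma$ for the generalized Bayes estimator and $R_\gamma(M)$ for its risk, and put $\gamma_*=p^2+p-2$. MKS proved that $\hat M_0$ is inadmissible. Their Theorem 3.1 gives, for fixed $M$,
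$$
N^2\{R_\gamma(M)-R_0(M)\}\to\gamma(\gamma-2\gamma_*)/\|M\|_{\rm F}^2\qquad(N\to\infty).
$$
This limit singles out $\gamma_*$, but it does not give domination at any $N$. MKS also proved minimaxity for $0<\gamma\le 2p^2+2p-2-np$, a range that never contains $\gamma_*$ and is empty for $n\ge2p+2$. They left admissibility open.

Priors of this form were studied earlier by Tsukuma and Kubokawa (2017), and Li, Matsuda and Komaki (2024) obtained related minimax estimators from superharmonic Schatten norm priors. Admissible minimax estimators based on other, hierarchical, priors were given by Tsukuma (2008) and Tsukuma and Kubokawa (2017).

We prove the following for every $N$.

- If $0<\gamma\le\gamma_*$ and $n\le3p/2+1$, then $R_\gamma(M)<R_0(M)$ for all $M$.
- For each $p$ and $\gamma>0$, domination fails when $n$ is large. At $\gamma_*$ it fails for $n\ge Cp$, so the preceding range has the right order.
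- For all $n$ and $p$, $\hat M_\gamma$ is minimax if $\gamma\le\gamma_*$, and admissible if and only if $\gamma\ge\gamma_*$. In particular, $\hat M_{\gamma_*}$ is always admissible and minimax.

We do not determine the exact boundary of the domination region.

The proofs use a scale mixture and integration by parts in the mixing variable, in the tradition of Strawderman (1971). The interaction between the singular values is controlled by the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey (2004).

Section 2 represents the estimator and its risk. Sections 3 and 4 treat domination and its failure, Section 5 minimaxity and admissibility, and Section 6 prediction. The properties of the marginal density under $\pi_0$ are proved in the Appendix.

## 2 Representation of the generalized Bayes estimator

Since $\pi_\gamma$ is homogeneous, the risk at $(M,N)$ is $1/N$ times the risk at $(\sqrt N M,1)$. We therefore take $N=1$ until Section 6. Let $m_\gamma$ be the marginal density of $Y$, and put
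$$
a=\frac{pk}2,\qquad b=\frac{p(p+1)}2,\qquad c=\frac\gamma2,\qquad \rho=\frac ab .
$$
Then $a+b=np/2$, and $\gamma\le\gamma_*$ means $c\le b-1$.

Write $Y^\top Y=2V{\rm diag}(x)V^\top$ with $V$ orthogonal, and let $z=\sum_i x_i=\|Y\|_{\rm F}^2/2$. Almost surely all $x_i$ are positive. With $\mathbb B=\{X\in\mathbb R^{p\times k}:XX^\top\preceq I_p\}$, define
$$
f(x)=\int_{\mathbb B}\exp\Big(-\sum_i x_i(XX^\top)_{ii}\Big){\rm d}X,\qquad \tau_i(x)=-\frac{\partial}{\partial x_i}\log f(x),
$$
and, for $0<s\le1$,
$$
t_i(s)=s\tau_i(sx),\qquad W(s)=\sum_i x_it_i(s),\qquad \theta(s)=\frac{W(s)}{sz}.
$$
Also let $P(x)=\Pr\{GG^\top\preceq2\,{\rm diag}(x)\}$, where $G$ is a $p\times k$ standard normal matrix.

**Lemma 2.1.** *We have $m_0(Y)\propto f(x)\propto P(x)\prod_i x_i^{-k/2}$. Moreover:*

(i) *$0<\tau_i<1$ and $x_it_i(s)\le k/2$. Hence $W\le a$.*

(ii) *$\sum_i\tau_i\le pk/n$. The function $\theta$ is nonincreasing, and $\theta\le a/(a+b)$.*

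(iii) *For every $\zeta\in\mathbb R^p$,*
$$
\sum_i(1-\zeta_i)x_it_i'(s)\ge-\frac14\sum_i\zeta_i^2x_i\tau_i(sx).
$$
*In particular, $W$ is nondecreasing.*

The proof is in the Appendix. For $0<c<b$, let $\langle\cdot\rangle$ denote expectation over $s\in(0,1)$, given $Y$, under the density proportional to
$$
(1-s)^{c-1}s^{b-c-1}e^{-(1-s)z}f(sx). \tag{1}
$$

**Lemma 2.2.** *For $0<c<b$,*
$$
\hat M_0=YV{\rm diag}\big(1-t_i(1)\big)V^\top,\qquad 
\hat M_\gamma=YV{\rm diag}\big(\langle s-t_i(s)\rangle\big)V^\top. \tag{2}
$$
*For $0\le c<b$,*
$$
R_\gamma(M)=np-4(a+c)+{\rm E}_M\big[\|Y\|_{\rm F}^2-\|\hat M_\gamma\|_{\rm F}^2\big]. \tag{3}
$$

*Proof.* We have $\|M\|_{\rm F}^{-\gamma}\propto\int_0^\infty \lambda^{c-1}e^{-\lambda\|M\|_{\rm F}^2/2}{\rm d}\lambda$. By completing the square and using the homogeneity of $\pi_0$, the marginal density under $\pi_0(M)e^{-\lambda\|M\|_{\rm F}^2/2}$ is
$$
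s^be^{-(1-s)z}m_0(\sqrt sY),\qquad s=1/(1+\lambda).
$$
Thus $m_\gamma(Y)$ is a constant multiple of the integral of (1). Differentiating in $\hat M_\gamma=Y+\nabla\log m_\gamma(Y)$ gives (2). The first two derivatives of $\log m_\gamma$ grow at most polynomially, since $s$ and $X$ are bounded.

When the noise variance is $v$, the marginal density is $v^{-(a+c)}m_\gamma(Y/\sqrt v)$. The heat equation at $v=1$ therefore gives
$$
\Delta m_\gamma=-2(a+c)m_\gamma-{\rm tr}(Y^\top\nabla m_\gamma).
$$
Substituting this in the formula $R_\gamma=np+{\rm E}_M[2\Delta m_\gamma/m_\gamma-\|\nabla\log m_\gamma\|_{\rm F}^2]$ of Stein (1974) proves (3). ∎

At $M=O$, formula (3) gives $R_\gamma(O)=p^2+p-\gamma$. So $\hat M_{\gamma_*}$ has risk $2$ at the origin, compared with $p^2+p$ for $\hat M_0$.

Put $u=z(1-s)$, $\mu_r=\langle u^r\rangle$ and $q=\mu_2/\mu_1$, so that $\mu_1\le q\le z$. Regarding $W$ and $\theta$ as functions of $u$, we have $W=(z-u)\theta$. The density of $u$ on $(0,z)$ is proportional to
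$$
u^{c-1}(z-u)^{b-c-1}h(u),\qquad h(u)=\exp\Big(-\int_0^u(1-\theta)\Big). \tag{4}
$$

**Lemma 2.3.** *For $0<c<b$ and $r\ge0$,*
$$
(c+r)z\mu_r=\big\langle u^{r+1}(b+r+z-u-W)\big\rangle, \tag{5}
$$
$$
\langle uW\rangle\le\mu_1\langle W\rangle. \tag{6}
$$
*If also $c\le b-1$, then*
$$
\langle u^{r+1}(1-\theta)\rangle\le(c+r)\mu_r,\qquad \langle u^{r+1}\theta\rangle\le\rho(c+r)\mu_r. \tag{7}
$$

*Proof.* The function $u^{c+r}(z-u)^{b-c}h(u)$ vanishes at $0$ and $z$, and integrating its derivative gives (5). Inequality (6) holds because $W$ is nonincreasing in $u$.

If $c\le b-1$, then $\chi(u)=(z-u)^{b-c-1}h(u)$ satisfies $\chi'\le-(1-\theta)\chi$. The first part of (7) follows from $\int_0^z(u^{c+r}\chi)'{\rm d}u\ge0$. The second follows from the first, because $\theta\le\rho(1-\theta)$ by Lemma 2.1(ii). ∎

## 3 Improvement in finite samples

We first split the risk difference into a scalar part and a part that reflects the change in singular value shrinkage.

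**Lemma 3.1.** *For $0<c<b$, we have $R_0(M)-R_\gamma(M)=2{\rm E}_M[D_1+D_2]$, where*
$$
D_1=\frac{\mu_1}z(2b+\mu_1-2q)+\frac2z\big(\mu_1\langle W\rangle-\langle uW\rangle\big),
$$
$$
D_2=2\sum_i x_i(1-\zeta_i)\big(t_i(1)-\langle t_i\rangle\big),\qquad \zeta_i=\frac{t_i(1)+\langle t_i\rangle}2 .
$$

*Proof.* By (2) and (3), half the risk difference is the expectation of
$$
2c+\sum_i x_i\Big(1-\frac{\mu_1}z-\langle t_i\rangle\Big)^2-\sum_i x_i(1-t_i(1))^2
=2c-\frac{2\mu_1}{z}(z-\langle W\rangle)+\frac{\mu_1^2}z+D_2 .
$$
Now substitute the case $r=0$ of (5), which is
$$
cz=\mu_1(b+z-q)-\langle uW\rangle. \tag{8}
$$
∎

**Theorem 3.1.** *Let $0<\gamma\le\gamma_*$. If $n\le3p/2+1$, then $R_\gamma(M)<R_0(M)$ for every $M$ and every $N$. More generally, this conclusion holds whenever*
$$
\frac{k(\gamma+2)}{p+1}+\frac{pk^2}{4n}\le\max\Big\{\frac{\gamma_*}2+\frac{k\gamma^2}{2np(p+1)},\ \gamma_*-\gamma\Big\}. \tag{9}
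$$

*Proof.* Put $\varepsilon=pk^2/(4n)=a^2/\{2(a+b)\}$. Condition (9) reads
$$
2\rho(c+1)+\varepsilon\le\max\Big\{b-1+\frac{\rho c^2}{a+b},\ 2(b-1-c)\Big\}. \tag{10}
$$

Lemma 2.1(i) gives $0<\zeta_i<1$ and $x_i\zeta_i\le k/2$, so $x_i\zeta_i^2<k/2$. By parts (iii) and (ii) of that lemma,
$$
D_2=2\Big\langle\int_s^1\sum_i(1-\zeta_i)x_it_i'(w)\,{\rm d}w\Big\rangle>-\frac12\cdot\frac k2\cdot\frac{pk}n\,\langle1-s\rangle=-\varepsilon\frac{\mu_1}z .
$$
In view of (6), it suffices to prove that $Q=2b+\mu_1-2q$ is at least $\varepsilon$.

Let $y=\langle u^2\theta\rangle/\mu_1$ and $\xi=b+y-q$. From (7) with $r=1$,
$$
y\le\rho(c+1),\qquad \xi\ge b-1-c\ge0,\qquad q\le(1+\rho)(c+1)\le a+b. \tag{11}
$$
Since $Q=\mu_1+2\xi-2y$, we obtain a first bound,
$$
Q\ge2(b-1-c)-2\rho(c+1). \tag{12}
$$

For a second bound, insert $W=(z-u)\theta$ in (8). This gives
$$
\mu_1=c+\langle u\theta\rangle-\xi\mu_1/z\ge c+\langle u\theta\rangle-\xi,
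$$
and hence $Q\ge b-1-2y+\langle u\theta\rangle$. Expanding $\langle u\theta(u-q)^2\rangle\ge0$ and using (7) with $r=2$, we find
$$
\langle u\theta\rangle\ge\frac{\mu_1}q\{2y-\rho(c+2)\}.
$$
Because $\mu_1/q\le1$ and $y\le\rho(c+1)$, it follows that
$$
Q\ge b-1-2\rho(c+1)+\rho c\,\mu_1/q .
$$
By (8), (11) and $q\le z$,
$$
cq/\mu_1\le q+(b-q)q/z\le\max(q,b)\le a+b .
$$
Therefore
$$
Q\ge b-1+\frac{\rho c^2}{a+b}-2\rho(c+1). \tag{13}
$$
Under (10), one of (12) and (13) gives $Q\ge\varepsilon$.

It remains to check (10) when $n\le3p/2+1$. In this case $2a\le p^2/2\le b-1$. The function $2\rho(c+1)-\rho c^2/(a+b)$ increases on $[0,b-1]$, so
$$
2\rho(c+1)-\frac{\rho c^2}{a+b}+\varepsilon\le2a-\frac a{a+b}\Big\{\frac{(b-1)^2}b-\frac a2\Big\}\le2a\le b-1 .
$$
The middle inequality uses $a/2\le(b-1)/4$ and $b\ge3$. ∎

For large $p$, condition (9) covers $\gamma=\gamma_*$ if $n/p$ tends to a limit below $1+\sqrt{2/5}\approx1.63$. It covers $\gamma=o(p^2)$ if the limit is below $3+2\sqrt2\approx5.83$.

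## 4 Failure of improvement for tall matrices

The limit found by MKS does not involve $n$, which suggests that Theorem 3.1 might hold for all $n$. This is false for every exponent in their range. The unfavorable mean matrices are of order $N^{-1/2}$, so a limit at fixed $M$ does not detect them.

**Theorem 4.1.** *There is an absolute constant $C$ with the following property. Let $0<\gamma<p^2+p$ and $\kappa=\min(1,p^2+p-\gamma)$. If*
$$
n\ge\frac{Cp^5}{\kappa\gamma^2},
$$
*then for every $N$ there is an $M$ with $R_\gamma(M)>R_0(M)$. In particular, $\hat M_{\gamma_*}$ does not dominate $\hat M_0$ when $n\ge Cp$.*

*Proof.* Put
$$
\eta=\frac{c+1}{100(b+1)}\le\frac1{100},\qquad L=\frac{\eta^2k}p,\qquad \delta=e^{-Lp/8},\qquad \delta'=\Big(\frac2\eta+a\Big)\delta .
$$
For large $C$ we have $k\ge n/2$. Since $b+1\le p^2$, this gives $L\ge C(1+1/c)^2/(8\cdot10^4\kappa)$. We may thus assume that $L$ exceeds any given absolute constant and that $1/c$ and $1/\kappa$ are at most $L$. Also $1/\eta\le100p^2$ and $a=Lp^2/(2\eta^2)$. All these quantities are polynomially bounded in $Lp$, while $\delta$ is exponentially small. Hence an absolute $C$ ensures
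$$
L\ge25,\qquad b+2\le\eta a,\qquad 2bLe^{-(L-5)p^2}\le\delta,\qquad \delta'\le\frac c{10a}. \tag{14}
$$

Let the entries of $M$ be independent ${\rm N}(0,\lambda)$, where $10\eta\le\lambda\le20\eta$. We prove that
$$
{\rm E}[R_0(M)-R_\gamma(M)]<0. \tag{15}
$$

Write $\omega(s)=a-W(s)$. By Lemma 2.1, $\omega$ is nonnegative and nonincreasing, and it equals ${\rm d}\log P(sx)/{\rm d}\log s$. We have $\mu_1\langle W\rangle-\langle uW\rangle\le\langle u\omega\rangle\le z\langle\omega\rangle$. The bounds $x_it_i\le k/2$ and $0<\zeta_i<1$ give $D_2\le2\langle\omega\rangle$. Using $\mu_1\le q$, we obtain for every $Y$
$$
D_1+D_2\le\frac{\mu_1}z(2b-q)+4\langle\omega\rangle\le6a. \tag{16}
$$

For an $m\times p$ standard normal matrix with $m\ge p$, each of the events $\sigma_{\max}>\sqrt m+\sqrt p+t$ and $\sigma_{\min}<\sqrt m-\sqrt p-t$ has probability at most $e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Take $t=\eta\sqrt k/2$, so that $e^{-t^2/2}=\delta$ and $t\ge\sqrt p+\sqrt{p+1}$. With probability at least $1-2\delta$, the singular values of $Y/\sqrt{1+\lambda}$ then lie between $(1-\eta)\sqrt k$ and $(1+\eta)\sqrt k$. On this event,
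$$
1+7\eta\le 2x_i/k\le1+23\eta\qquad(i=1,\dots,p). \tag{17}
$$

Fix $Y$ satisfying (17). We first show that $\langle\omega\rangle$ is small. Since $(1-3\eta)(1+7\eta)\ge1+3\eta\ge(1+\eta)^2$, the same tail bound applied to $G^\top$ gives $P((1-3\eta)x)\ge1-\delta$. Integrating $\omega(s)/s$ over $[1-3\eta,1-2\eta]$ and using monotonicity yields
$$
\omega(s)\le-\eta^{-1}\log(1-\delta)\le2\delta/\eta\qquad(s\ge1-2\eta).
$$
For $u\le2\eta z$ we have $z-u\ge(1+3\eta)a$, and so $1-\theta\ge2\eta$. Thus
$$
h(2\eta z)/h(\eta z)\le e^{-2\eta^2a}=e^{-Lp^2}.
$$
By (4), the law of $u/z$ is ${\rm Beta}(c,b-c)$ reweighted by the decreasing function $h$. This beta law gives $[0,\eta]$ mass at least $\eta^c$ if $b-c\ge1$, and at least $\eta^c(b-c)/c$ otherwise. In both cases the mass is at least $\eta^c/(2bL)$. Moreover, $c\log(1/\eta)\le(b+1)\log100\le5p^2$. Consequently,
$$
\langle 1\{u>2\eta z\}\rangle\le2bLe^{-(L-5)p^2}\le\delta .
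$$
Together these bounds give $\omega(1)\le\langle\omega\rangle\le\delta'\le1$.

Next, $z-u-W=sz(1-\theta)$ is nondecreasing in $s$. Hence, for $r=0,1$,
$$
b+r+z-u-W\le b+1+z-a+\omega(1)\le24\eta a .
$$
Since $z\ge a$, identity (5) now gives $\mu_1/z\ge c/a$ and $q\ge(c+1)/(24\eta)\ge4b$. By (16), $D_1+D_2\le-2bc/a+4\delta'$ whenever (17) holds. Averaging over $Y$, and using $b\ge3$ and (14), we conclude that
$$
{\rm E}[D_1+D_2]\le-\frac{bc}a+4\delta'+12a\delta\le-\frac{3c}a+16\delta'<0 .
$$
This proves (15). The last assertion follows because $\gamma_*\ge p^2$ and $\kappa=1$ at $\gamma_*$. ∎

We have not optimized $C$. Theorems 3.1 and 4.1 agree in order at $\gamma_*$, but they leave a wider gap when $\gamma=o(p^2)$. They do not decide domination at $\gamma_*$ for $(n,p)=(10,3)$ or $(20,3)$, the cases simulated by MKS.

## 5 Minimaxity and admissibility

The results of this section hold for all $p\ge2$ and $n\ge p+2$.

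**Theorem 5.1.** *If $0<\gamma\le\gamma_*$, then $R_\gamma(M)<np/N$ for every $M$. In particular, $\hat M_\gamma$ is minimax.*

*Proof.* Let $A=\mu_1+\langle W\rangle$. By (2), ${\rm tr}(Y^\top\hat M_\gamma)=2(z-A)$, so the Cauchy–Schwarz inequality gives $\|\hat M_\gamma\|_{\rm F}^2\ge2(z-A)^2/z$. Then (3) implies
$$
np-R_\gamma(M)\ge{\rm E}_M\Big[\frac2z\{A^2-2z(A-a-c)\}\Big].
$$
From (6), (7) and $\rho(c+1)\le a$,
$$
z(\mu_1-c)\le z\langle u\theta\rangle=\langle uW\rangle+\langle u^2\theta\rangle\le\mu_1(\langle W\rangle+a).
$$
It follows that
$$
A^2-2z(A-a-c)\ge(\mu_1-\langle W\rangle)^2+2(z-\mu_1)(a-\langle W\rangle)\ge0 .
$$
Since $\mu_1<z$ and $W\le z$, the last inequality is strict on the event $z<a$, which has positive probability. ∎

For admissibility we use the following criteria, in the form given by MKS. They observed that the integral in (b) can be handled, and identified boundedness of the gradient as the obstacle.

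**Lemma 5.1** (Brown, 1971). *Consider a generalized Bayes estimator of a $d$-dimensional normal mean under quadratic loss, with marginal density $m$. Let $\overline m(r)$ and $\underline m(r)$ be the averages of $m$ and $1/m$ over the sphere of radius $r$.*

(a) *The estimator is inadmissible if $\int_1^\infty r^{1-d}\underline m(r)\,{\rm d}r<\infty$.*

(b) *It is admissible if $\nabla\log m$ is bounded and $\int_1^\infty r^{1-d}\,\overline m(r)^{-1}{\rm d}r=\infty$.*

**Theorem 5.2.** *For $0<\gamma<p^2+p$, the estimator $\hat M_\gamma$ is admissible if and only if $\gamma\ge\gamma_*$.*

*Proof.* Since $0\le1-s+t_i(s)\le1$, formula (2) gives
$$
\|\nabla\log m_\gamma\|_{\rm F}^2=2\sum_i x_i\langle1-s+t_i\rangle^2\le2(\mu_1+a).
$$
By Lemma 2.1(ii), $e^{-u}\le h(u)\le e^{-bu/(a+b)}$. Hence
$$
\mu_1\le\frac{\int_0^zu^c(1-u/z)^{b-c-1}e^{-bu/(a+b)}{\rm d}u}{\int_0^zu^{c-1}(1-u/z)^{b-c-1}e^{-u}{\rm d}u}.
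$$
Both integrals have finite positive limits as $z\to\infty$: dominated convergence applies on $(0,z/2)$, and the rest is exponentially small. Since also $\mu_1\le z$, the gradient is bounded.

Let $\alpha=2(a+c)<np$, and let $g$ be the marginal density under the prior $\|M\|_{\rm F}^{-\alpha}$. Then $g(Y)\asymp\|Y\|_{\rm F}^{-\alpha}$ at infinity. The spherical average of $\pi_\gamma$ is a constant multiple of that prior, and spherical averaging commutes with Gaussian convolution. Thus $\overline m_\gamma(r)\asymp r^{-\alpha}$.

As in Theorem 2.1 of MKS, the AM–GM inequality gives $\pi_\gamma(M)\ge p^{a}\|M\|_{\rm F}^{-\alpha}$. So $m_\gamma\ge p^ag$ and $\underline m_\gamma(r)=O(r^\alpha)$. Because $1-np+\alpha=\gamma-\gamma_*-1$, part (a) of Lemma 5.1 applies when $\gamma<\gamma_*$, and part (b) applies when $\gamma\ge\gamma_*$. ∎

Thus $\hat M_{\gamma_*}$ is admissible and minimax in every dimension. When $n\le3p/2+1$, it is an admissible improvement on $\hat M_0$ for all sample sizes at once.

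## 6 Bayesian prediction

Return to general $N$, and let $\widetilde Y\sim{\rm N}_{n,p}(M,I_n,I_p)$ be an independent future observation. Let $R^{\rm KL}_\gamma(M)$ be the Kullback–Leibler risk of the Bayesian predictive density based on $\pi_\gamma$. The uniform prior gives a constant risk $R^{\rm KL}_{\rm U}$, which is the minimax value (George, Liang and Xu, 2006).

Theorem 1 of Brown, George and Xu (2008) expresses the difference of these risks as an integral of estimation risks over the noise variance. By homogeneity, it takes the form
$$
R^{\rm KL}_{\rm U}-R^{\rm KL}_\gamma(M)=\frac12\int_{1/(N+1)}^{1/N}\big\{np-R_\gamma(M/\sqrt v)\big\}\frac{{\rm d}v}v, \tag{18}
$$
where $R_\gamma$ is the estimation risk at unit variance.

**Theorem 6.1.** *Let $N\ge1$.*

(i) *If $0<\gamma\le\gamma_*$, then $R^{\rm KL}_\gamma(M)<R^{\rm KL}_{\rm U}$ for every $M$, so the predictive density is minimax.*

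(ii) *Under the assumptions of Theorem 3.1, $R^{\rm KL}_\gamma(M)<R^{\rm KL}_0(M)$ for every $M$.*

(iii) *Under the assumptions of Theorem 4.1, $R^{\rm KL}_\gamma(M)>R^{\rm KL}_0(M)$ for some $M$.*

*Proof.* Parts (i) and (ii) follow from (18) and Theorems 5.1 and 3.1. For (iii), let the entries of $M$ be independent ${\rm N}(0,10\eta/N)$, with $\eta$ as in Section 4. For every $v$ in (18), the entries of $M/\sqrt v$ have variance in $[10\eta,20\eta]$. By (15) and Fubini's theorem, ${\rm E}[R_0^{\rm KL}(M)-R_\gamma^{\rm KL}(M)]<0$. ∎

## Appendix: Marginal density of the singular value shrinkage prior

The expression $m_0\propto f$ is an integral form of the confluent hypergeometric formula of Matsuda and Komaki (2015). We derive it directly.

*Proof of Lemma 2.1.* Start from $\pi_0(M)\propto\int_{\mathbb R^{p\times k}}e^{-\|MZ\|_{\rm F}^2/2}{\rm d}Z$. Gaussian integration in $M$ gives
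$$
m_0(Y)\propto\int\det(I_k+Z^\top Z)^{-n/2}\exp\Big(-\frac12\|YZ(I_k+Z^\top Z)^{-1/2}\|_{\rm F}^2\Big){\rm d}Z .
$$
The map $Z\mapsto X=Z(I_k+Z^\top Z)^{-1/2}$ is a bijection onto the interior of $\mathbb B$. It keeps the singular vectors and sends each singular value $\sigma$ to $\sigma/\sqrt{1+\sigma^2}$. In singular value coordinates, Lebesgue measure has density proportional to $\prod_i\sigma_i^{|p-k|}\prod_{i<j}|\sigma_i^2-\sigma_j^2|$. Hence the Jacobian is $\det(I_k+Z^\top Z)^{-(p+k+1)/2}$. Since $p+k+1=n$,
$$
m_0(Y)\propto\int_{\mathbb B}e^{-\|YX\|_{\rm F}^2/2}{\rm d}X=f(x).
$$
Rescaling the $i$th row of $X$ by $\sqrt{2x_i}$ gives $f(x)\propto P(x)\prod_i x_i^{-k/2}$.

Let $T=XX^\top$, and let ${\rm E}_x$ denote expectation under the density on $\mathbb B$ proportional to $\exp(-\sum_i x_iT_{ii})$. Then $\tau_i(x)={\rm E}_xT_{ii}$.

(i) We have $0<T_{ii}<1$ almost surely. Also $k/2-x_i\tau_i(x)=x_i\,\partial_i\log P(x)\ge0$, because $P$ is nondecreasing in each coordinate. Apply this at $sx$.

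(ii) At almost every boundary point of the convex body $\mathbb B$, the singular value $1$ is simple, and the outer normal is $vw^\top$ for the corresponding singular vectors $v,w$. Since $v^\top(I_p-T)=0$, the vector field $(I_p-T)X$ is tangent to the boundary. Its divergence is $pk-(p+k+1)\,{\rm tr}\,T$. The divergence theorem therefore gives
$$
pk-n\sum_i\tau_i(x)=2\,{\rm E}_x{\rm tr}\{{\rm diag}(x)\,T(I_p-T)\}\ge0 .
$$
This proves the first claim. At $x=0$ it gives $\tau_i(0)=k/n=a/(a+b)$, by symmetry. The Laplace transform $s\mapsto f(sx)$ is log-convex, so $\theta(s)=-z^{-1}\,{\rm d}\log f(sx)/{\rm d}s$ is nonincreasing, starting from $\theta(0+)=a/(a+b)$.

(iii) The strong (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey (2004) states that, for an origin-symmetric convex set $K\subset\mathbb R^d$, the standard Gaussian measure of ${\rm diag}(e^{w_1},\dots,e^{w_d})K$ is a log-concave function of $w\in\mathbb R^d$. Now $P(x)$ is the Gaussian measure of ${\rm diag}(\sqrt{2x_i})\,\mathbb B$. Thus $\log P$, and hence $\log f$, is concave in $(\log x_1,\dots,\log x_p)$. The negative Hessian of $\log f$ in these coordinates is
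$$
H_{ij}(x)=\delta_{ij}x_i\tau_i(x)-x_ix_j\,{\rm Cov}_x(T_{ii},T_{jj}).
$$
Consequently $O\preceq H(x)\preceq{\rm diag}(x_i\tau_i(x))$.

Let $\mathbf 1$ be the vector of ones and $H=H(sx)$. Differentiation gives $(H\mathbf 1)_i=sx_it_i'(s)$, and so
$$
s\sum_i(1-\zeta_i)x_it_i'(s)=\Big(\mathbf 1-\frac\zeta2\Big)^{\!\top}H\Big(\mathbf 1-\frac\zeta2\Big)-\frac14\zeta^\top H\zeta\ge-\frac s4\sum_i\zeta_i^2x_i\tau_i(sx).
$$
Taking $\zeta=0$ shows that $W'\ge0$. ∎
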